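\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ho}{/\!\!/}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\HR}{HR}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A change of basis computes the homology\\ of permutation racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebed and Szymik computed the integral homology of all permutation racks
by constructing a spectral sequence and proving that it degenerates.
We give a short proof of their theorem. A change of basis identifies the
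rack chain complex, naturally, with a direct sum of tensor products of
two-term complexes. The K\"unneth formula then gives the homology. The
spectral sequence degenerates because it is a direct sum of spectral
sequences with one row each.
\end{abstract}

\section{Introduction}

Let $\varphi$ be a permutation of a set $X$, finite or infinite. The
operation $x\rhd y=\varphi(y)$ makes $X$ a \emph{permutation rack}.
Morphisms of permutation racks are the maps that commute with the
permutations, so permutation racks are the same as $\Z$-sets.

Let $V=\Z X$ be the free abelian group on $X$. The \emph{rack complex}
\cite{FRS95} is the tensor algebra
$C=C(X)=\bigoplus_{n\ge0}V^{\otimes n}$ with the differential
\begin{equation}\label{eq:def}
d(x_1\cdots x_n)=\sum_{k=1}^{n-1}(-1)^{k-1}\,x_1\cdots x_{k-1}
\bigl(x_{k+1}\cdots x_n-\varphi(x_{k+1}\cdots x_n)\bigr).
\end{equation}
Here tensors are written as words, and $\varphi$ acts on a word letter by
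letter. The homology of $C(X)$ is the \emph{rack homology}
$\HR_\bullet(X)$.

The homotopy orbit space $X\ho\varphi=\mathbb{R}\times_\Z X$ is the
mapping torus of $\varphi$. It is the graph with vertex set $X$ and one
edge from $\varphi(x)$ to $x$ for each $x\in X$. Writing $\oH$ for
reduced homology, define graded groups
\[
A^{(q)}(X)=\oH_\bullet(X\ho\varphi)^{\otimes(q-1)}\otimes
H_\bullet(X\ho\varphi)\qquad(q\ge1),
\]
and let $A^{(0)}(X)$ be $\Z$ in degree $0$.

A \emph{free resolution} of $X$ is a simplicial $\Z$-set $F_\bullet$ in
which no $F_p$ has a finite orbit, together with an equivariant weak
equivalence $F_\bullet\to X$ to the discrete set $X$. One always exists:
take $E\Z_\bullet\times X$ with the diagonal action. The following is the
main theorem of Lebed and Szymik \cite{LS}, with their spectral sequence
made explicit.

\begin{thmA}[Lebed--Szymik]
Let $(X,\varphi)$ be a permutation rack and $F_\bullet\to X$ a free
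resolution. The spectral sequence of the double complex $C_q(F_p)$ with
$E^1_{p,q}=\HR_q(F_p)$ abuts to $\HR_\bullet(X)$, satisfies
\[
E^2_{\bullet,q}\cong A^{(q)}(X),
\]
and degenerates from its $E^2$ page on.
\end{thmA}

\subsection*{Previous work}

Before \cite{LS}, Etingof and Gra\~na \cite{EG} had found the Betti
numbers of all finite racks, and Lebed \cite{Le} had treated a single
finite orbit with arbitrary coefficients. The group $\HR_2$ of a
permutation rack is described in \cite[Theorem~5.15]{FRS07}, where the
result is credited to Flower and Greene.

The only earlier proof of Theorem~A that we know of is the original one.
It has four stages.
\begin{enumerate}
\item The homology of free permutation racks is computed by a separate
argument on chains \cite[\S\S1--2]{LS}.
\item The spectral sequence is constructed, and its $E^2$ page is
identified by the Eilenberg--Zilber and K\"unneth theorems
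\cite[\S4]{LS}.
\item For finite $X$, degeneration follows by comparing ranks with the
theorem of Etingof and Gra\~na \cite[\S5]{LS}.
\item The general case is reduced to finitely many orbits, then to
rational coefficients, then to permutations whose finite orbits are fixed
points. There a family of cycles is constructed, shown to be independent
by a leading-monomial argument, and counted against the $E^2$ page
\cite[\S6]{LS}.
\end{enumerate}

\subsection*{What is new}

We show that the tensor products on the $E^2$ page are already present in
the rack complex. Let $\varepsilon\colon V\to\Z$ be the sum of
coefficients, let $\oV=\ker\varepsilon$, and define a linear map
\[
e\colon V\to V\otimes V,\qquad e(x)=\varphi(x)\,x\quad(x\in X).
\]
Consider the graded subgroups
\[
K=V\oplus e(V),\qquad \oK=\oV\oplus e(V)
\]
of $C$. Both lie in degrees $1$ and $2$.

\begin{theorem}\label{thm:split}
The subgroups $K$ and $\oK$ are subcomplexes of $C$. Put $W^{(0)}(X)=\Z$
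and $W^{(q)}(X)=\oK^{\otimes(q-1)}\otimes K$ for $q\ge1$, with the usual
differential on a tensor product of complexes. Then multiplication is an
isomorphism of chain complexes
\[
\bigoplus_{q\ge0}W^{(q)}(X)\xrightarrow{\ \cong\ }C(X),
\]
natural in $(X,\varphi)$.
\end{theorem}

We prove this in Section~\ref{sec:split}, read off the homology in
Section~\ref{sec:homology}, and deduce Theorem~A in Section~\ref{sec:ss}.
Stages 1, 3 and 4 above are no longer needed, nor is the
Eilenberg--Zilber theorem. The argument treats all $X$ at once, over
$\Z$, and counts no ranks. It also gives more: the isomorphism
$\HR_n\cong\bigoplus_{p+q=n}E^2_{p,q}$ is natural, and the computation of
the homology works for any self-map $\varphi$.

We assume no result about rack homology, but some ingredients have
precedents. Identities \eqref{eq:rec} and \eqref{eq:v} below are in
\cite[\S1]{LS}, as is \eqref{eq:e} in the case $\varphi(x)=x$. The
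identification of the abutment is the standard one, as in
\cite[\S4]{LS}. The map $e$ is a twisted form of the doubling
$x\mapsto xx$, which Litherland and Nelson \cite{LN} and Przytycki and
Putyra \cite{PP} use to decompose the degenerate complex of a quandle; in
\cite{PP} the result is a tensor product of complexes. Those
decompositions require $x\rhd x=x$, which in our setting means
$\varphi=\id$.

\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}

\paragraph{Multiplication is a chain map.}
Separating the term $k=1$ in \eqref{eq:def} gives
\begin{equation}\label{eq:rec}
d(xw)=w-\varphi(w)-x\,dw\qquad(x\in X,\ w\in C).
\end{equation}
In a linear combination of these identities whose coefficients sum to
zero, the terms $w-\varphi(w)$ cancel. Hence
\begin{equation}\label{eq:v}
d(vw)=-v\,dw\qquad(v\in\oV).
\end{equation}
Applying \eqref{eq:rec} twice gives
\begin{equation}\label{eq:e}
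\begin{aligned}
d\bigl(\varphi(x)\,x\,w\bigr)
&=xw-\varphi(x)\varphi(w)-\varphi(x)\bigl(w-\varphi(w)-x\,dw\bigr)\\
&=\bigl(x-\varphi(x)\bigr)\,w+\varphi(x)\,x\,dw .
\end{aligned}
\end{equation}
In particular $d\,e(x)=x-\varphi(x)\in\oV$. Since also $dV=0$, both $K$
and $\oK$ are subcomplexes. Together, \eqref{eq:v} and \eqref{eq:e} are
the Leibniz rule
\[
d(aw)=(da)\,w+(-1)^{\deg a}\,a\,dw
\qquad(a\in\oK\text{ homogeneous},\ w\in C).
\]
So multiplication $\oK\otimes C\to C$ is a chain map. By induction on
$q$, so is multiplication $\oK^{\otimes(q-1)}\otimes K\to C$.

\paragraph{Multiplication is bijective.}
The map $\varepsilon\otimes\id\colon V\otimes V\to V$ has kernel
$\oV\otimes V$, and $e$ is a section of it. Thus $e$ is injective and
$V\otimes V=e(V)\oplus(\oV\otimes V)$. Tensoring on the right with
$V^{\otimes(n-2)}$, we obtain
\begin{align*}
C_1&=V,\\
C_2&=e(V)\oplus(\oV\otimes C_1),\\
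C_n&=(e(V)\otimes C_{n-2})\oplus(\oV\otimes C_{n-1})\qquad(n\ge3).
\end{align*}
With $C_+=\bigoplus_{n\ge1}C_n$, this says that multiplication identifies
\[
C_+=K\oplus(\oK\otimes C_+).
\]
Substituting this equation into itself repeatedly gives, for every $N$,
\[
C_+=W^{(1)}\oplus\dots\oplus W^{(N)}\oplus
\bigl(\oK^{\otimes N}\otimes C_+\bigr).
\]
The last summand is zero in degrees at most $N$, and $C_0=W^{(0)}$. So
the map in the theorem is bijective in every degree.

\paragraph{Naturality.}
A morphism of permutation racks commutes with $\varepsilon$, with $e$ and
with multiplication. \qed

\section{The homology}\label{sec:homology}

Let $S$ be the set of orbits of $\varphi$, and $S_\fin$ the set of finite
orbits. The graph $X\ho\varphi$ consists of a line for each infinite
orbit and a circle for each finite orbit. So its homology is free
abelian, with
\begin{equation}\label{eq:graph}
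H_0=\Z S,\qquad \oH_0=\overline{\Z S},\qquad H_1=\oH_1\cong\Z S_\fin,
\end{equation}
and is zero in higher degrees. Here $\overline{\Z S}$ consists of the
combinations whose coefficients sum to zero.

We use the K\"unneth formula in the following form
\cite[Theorem~3.6.3]{We}. If $P$ and $Q$ are complexes of free abelian
groups with free homology, then $[a]\otimes[b]\mapsto[a\otimes b]$ is an
isomorphism $H_\bullet(P)\otimes H_\bullet(Q)\to H_\bullet(P\otimes Q)$.

\begin{corollary}\label{cor:homology}
There are natural isomorphisms
\begin{equation}\label{eq:HW}
H_{p+q}\bigl(W^{(q)}(X)\bigr)\cong A^{(q)}_p(X),
\end{equation}
and hence $\HR_n(X)\cong\bigoplus_{p+q=n}A^{(q)}_p(X)$ naturally. In
particular, $\HR_n(X)$ is free abelian.
\end{corollary}

\begin{proof}
The elements $e(x)$ form a basis of $e(V)$, and $d\,e(x)=x-\varphi(x)$.
So $K$ is the cellular chain complex of the graph $X\ho\varphi$ with
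degrees raised by one, and $\oK$ is the kernel of its augmentation.
Therefore $H_{p+1}(K)=H_p(X\ho\varphi)$ and
$H_{p+1}(\oK)=\oH_p(X\ho\varphi)$. The K\"unneth formula gives
\eqref{eq:HW}, and Theorem~\ref{thm:split} gives the rest.
\end{proof}

\section{Proof of Theorem A}\label{sec:ss}

We use two textbook facts about a first-quadrant double complex $D$
\cite[\S5.6]{We}. First, it has a spectral sequence, compatible with
direct sums, that starts from $E^1_{p,q}=H_q(D_{p,\bullet})$, has
differentials of bidegree $(-k,k-1)$ on $E^k$, and converges to
$H_\bullet(\Tot D)$. Second, if $D$ is augmented to a complex $B$ so that
each row $D_{\bullet,q}$ is a resolution of $B_q$, then $\Tot D\to B$ is
a quasi-isomorphism.

Let $D_{p,q}=C_q(F_p)$. The vertical differential is $d$, and the
horizontal one is the alternating sum of the face maps.

\paragraph{Abutment.}
The fibres of $F_\bullet\to X$ are contractible. The fibres of the
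Cartesian power $(F_\bullet)^q\to X^q$ are finite products of these, so
they are contractible too. Hence the row
$D_{\bullet,q}=\Z[(F_\bullet)^q]$ is a resolution of $\Z[X^q]=C_q(X)$.
Thus $\Tot D\to C(X)$ is a quasi-isomorphism, and the spectral sequence
abuts to $\HR_\bullet(X)$.

\paragraph{Degeneration.}
The decomposition in Theorem~\ref{thm:split} is natural, so the face maps
preserve it. As a double complex, therefore,
\[
D=\bigoplus_{m\ge0}D^{(m)},\qquad D^{(m)}_{p,\bullet}=W^{(m)}(F_p).
\]
Since $F_p$ has no finite orbit, \eqref{eq:graph} shows that
$A^{(m)}(F_p)$ is concentrated in degree $0$. By \eqref{eq:HW}, the
homology of $W^{(m)}(F_p)$ is concentrated in degree $m$. So from $E^1$
on, the spectral sequence of $D^{(m)}$ lies in the single row $q=m$. Its
differentials on $E^k$ vanish for $k\ge2$, because they change the row.
The same then holds for the direct sum $D$.

\paragraph{The $E^2$ page.}
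Again by naturality, the quasi-isomorphism $\Tot D\to C(X)$ is the direct
sum of the maps $\Tot D^{(m)}\to W^{(m)}(X)$. So each of these maps is a
quasi-isomorphism. Only $D^{(q)}$ contributes to row $q$ of $E^2$, and it
contributes to no other row. Hence
\[
E^2_{p,q}=E^2_{p,q}\bigl(D^{(q)}\bigr)
\cong H_{p+q}\bigl(\Tot D^{(q)}\bigr)
\cong H_{p+q}\bigl(W^{(q)}(X)\bigr)
\cong A^{(q)}_p(X).
\]
This completes the proof of Theorem~A. \qed

\section{Explicit consequences}

The other four theorems in the introduction of \cite{LS} follow from
Corollary~\ref{cor:homology} alone, without the spectral sequence.
Freeness was noted there, and the remaining statements are as follows. We
take $X$ nonempty; for empty $X$ the complex $C$ is just $\Z$ in
degree~$0$.

\begin{corollary}[Lebed--Szymik]\label{cor:explicit}
Let $(X,\varphi)$ be a permutation rack.
\begin{enumerate}
\item[\textup{(a)}] If all orbits are infinite, then
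$\HR_n(X)\cong\overline{\Z S}^{\otimes(n-1)}\otimes\Z S$ naturally, for
$n\ge1$.
\item[\textup{(b)}] $\HR_0(X)\cong\Z$, $\HR_1(X)\cong\Z S$ and
$\HR_2(X)\cong(\overline{\Z S}\otimes\Z S)\oplus\Z S_\fin$.
\item[\textup{(c)}] If all orbits are finite, then
$\HR_n(X)\cong(\Z S)^{\otimes n}$.
\item[\textup{(d)}] If $r=|S|$ is finite and $r_\fin=|S_\fin|$, then
\[
\sum_{n\ge0}\rank\HR_n(X)\,T^n=\frac{1+T}{1-(r-1)T-r_\fin T^2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), insert \eqref{eq:graph} into
Corollary~\ref{cor:homology}. The same substitution shows that
$\HR_n(X)$ depends, up to isomorphism, only on the pair $(S,S_\fin)$. So
in (c) we may replace $(X,\varphi)$ by $(S,\id)$, whose differential
\eqref{eq:def} is zero. For (d), the Poincar\'e series of
$H_\bullet(\oK)$ is $u=(r-1)T+r_\fin T^2$, and that of $H_\bullet(K)$ is
$u+T$. So the series of $\HR_\bullet(X)$ is
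$1+\sum_{q\ge1}u^{q-1}(u+T)=(1+T)/(1-u)$.
\end{proof}

\begin{remark}[An integral basis]
Choose an element $x_s$ in each orbit $s$, and fix an orbit $o$. For each
finite orbit $s$ put $z_s=\sum_{x\in s}\varphi(x)\,x$. The sets of cycles
\[
\overline{\mathcal B}=\{x_s-x_o: s\ne o\}\cup\{z_s:s\in S_\fin\},\qquad
\mathcal B=\{x_s:s\in S\}\cup\{z_s:s\in S_\fin\}
\]
represent bases of $H_\bullet(\oK)$ and $H_\bullet(K)$. By
Theorem~\ref{thm:split} and the K\"unneth formula, $1$ and the products
$a_1\cdots a_k\,b$ with $k\ge0$, $a_i\in\overline{\mathcal B}$ and
$b\in\mathcal B$ represent a $\Z$-basis of $\HR_\bullet(X)$. Plain
multiplication by $z_s$ thus takes the place of the trace operator used
to write down cycles in \cite[\S\S1,\,6]{LS}.
\end{remark}

\begin{remark}[Arbitrary self-maps]
For any map $\varphi\colon X\to X$, the operation $x\rhd y=\varphi(y)$ is
self-distributive, and \eqref{eq:def} is its rack differential.
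Section~\ref{sec:split} never uses that $\varphi$ is bijective, and every
graph has free homology. So Theorem~\ref{thm:split} and
Corollary~\ref{cor:homology} hold for every self-map, with the same
proofs, if $X\ho\varphi$ is read as the mapping torus of $\varphi$.
\end{remark}

\end{document}
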